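\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\Q}{{\cal Q}}
\newcommand{\C}{{\cal C}}
\newcommand{\M}{{\cal M}}
\newcommand{\Lt}{\widetilde\Lambda}

\begin{document}

\begin{frontmatter}

\title{Direct detection bounds on WIMP-quark and WIMP-gluon effective interactions below 20 MeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomar, Kang and Scopel used the Migdal effect to constrain the effective interactions of WIMPs with quarks and gluons down to a mass of 20 MeV. We show that the factorized rate adopted there and in later work misses a positive, leading-order term for velocity-dependent interactions, both in atoms and in crystals. With this term included, we prove an inequality that converts a spin-independent Migdal limit into a limit on each operator, with no input on ionization probabilities or detector response. It applies to the DAMIC-M limit, which extends to about 1 MeV, and we give numerical bounds on twelve operators from 10 MeV upward. From the DAMIC-M electron-scattering result we also bound the CP-odd tensor operator down to 3.5 MeV. For a coupling common to five flavours its scale must exceed about 46 GeV. Unlike the Migdal bounds at dimension 7, this value is compatible with the validity of the effective theory.
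\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

Underground Direct Detection (DD) experiments have searched for decades for the scattering of Galactic Weakly Interacting Massive Particles (WIMPs) on nuclei. Since no model is singled out by the data, their results are conveniently expressed as lower bounds on the scale $\Lt$ of an effective Lagrangian~\cite{bishara},
\begin{equation}
{\cal L}_\chi=\sum_{a,d}\C^{(d)}_a\Q^{(d)}_a,\qquad \C^{(d)}_a=\frac{1}{\Lt^{\,d-4}},
\label{eq:L}
\end{equation}
where the operators $\Q^{(d)}_a$ of dimension $d$ couple the WIMP $\chi$ to quarks, gluons or photons.

For $d\le7$, elastic recoils give such bounds at $m_\chi\gtrsim600$ MeV~\cite{elastic}. Tomar, Kang and Scopel~\cite{tks} reached $m_\chi\simeq20$ MeV through the Migdal effect~\cite{migdal,ibe}, the ionization of an atom whose nucleus is struck. Their reach was set by a 70 eV threshold. At low mass, all their dimension-7 bounds fell outside the range of validity of the effective field theory (EFT).

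Several later results go further in particular directions. The theory of the Migdal effect in semiconductors~\cite{knapen} was extended to MeV masses in~\cite{bees}. With it, DAMIC-M~\cite{damic} obtained the leading spin-independent (SI) limit between about 1 and 35 MeV~\cite{review}. Non-relativistic operators, first studied in this context in~\cite{bell}, were treated systematically for atoms in~\cite{kst}. They were treated for crystals by Berghaus, Essig and McDuffie~\cite{bem}, who recast EDELWEISS data~\cite{edelweiss}. COSINE-100 has published a low-threshold search for couplings to the proton spin~\cite{cosine}. Liang et al.~\cite{liang} constrained the two tensor operators down to 5 MeV through the dipole moments that they induce. The EFT calculations of Refs.~\cite{tks,kst,bem} all write the Migdal rate as a nuclear cross section times an ionization probability.

In this letter we improve on these results in three ways. First, we show that this factorization fails at leading order when the interaction depends on the velocity, and we derive the correct rate, Eq.~(\ref{eq:rate}). Second, we bound the spectrum of each operator from below by a multiple of the SI one, Eq.~(\ref{eq:main}). This carries the DAMIC-M sensitivity over to momentum-, velocity- and spin-dependent interactions, with the results in Eq.~(\ref{eq:bound}) and Table~\ref{tab:bounds}. Third, we obtain in Eq.~(\ref{eq:tensor}) a dimension-7 bound at a few MeV that passes the validity criterion of~\cite{tks}. All calculations are analytic.

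Section~\ref{sec:rates} derives the rate and the inequalities. Section~\ref{sec:models} specifies the operators and the hadronic, nuclear and halo inputs. The bounds are obtained in Section~\ref{sec:analysis}, and Section~\ref{sec:conclusion} concludes.

\section{Expected rates}
\label{sec:rates}

In the non-relativistic limit, each operator considered here gives an amplitude on a nucleus $T$ that is at most linear in the relative velocity $\bm w$~\cite{bishara,anand},
\begin{equation}
\M(\bm q,\bm w)=\M_0(\bm q)+\bm K(\bm q)\cdot\bm w .
\label{eq:M}
\end{equation}
Here $\bm q=\bm p-\bm p'$ is the momentum lost by the WIMP, and $\M_0$ and $\bm K$ are matrices in spin space. The normalization is $d\sigma/d\Omega=\mu_T^2|\M|^2/4\pi^2$, with $\mu_T$ the reduced mass. Let $\bm X$, $\bm P$ and $m_T$ be the position, momentum and mass of the nucleus. Between WIMP plane waves the interaction is the operator
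\begin{equation}
H_\chi=\frac12\left\{e^{i\bm q\cdot\bm X},\ \M\left(\bm q,\ \frac{\bm p+\bm p'}{2m_\chi}-\frac{\bm P}{m_T}\right)\right\}.
\label{eq:H}
\end{equation}
The usual Migdal amplitude comes from the exponential. However, the velocity $\bm P/m_T$ of a nucleus surrounded by electrons also has matrix elements between different electronic states.

Consider first an isolated atom, and write $\bm X=\bm R+\bm\xi$. Here $\bm R$ is the centre of mass and $\bm\xi=-(m_e/m_{\rm atom})\sum_j\bm r_j$, with $\bm r_j$ the electron positions relative to the nucleus. Then $\bm P/m_T=\dot{\bm R}+\dot{\bm\xi}$. For an electronic transition $i\to f$ of energy $\omega$ one has $\dot{\bm\xi}_{fi}=i\omega\,\bm\xi_{fi}$. If $\bm v$ and $\bm v'$ are the initial and final WIMP--atom relative velocities, conservation of momentum and energy gives
\begin{equation}
\bm q=\mu_T(\bm v-\bm v'),\qquad \omega=\bm q\cdot\bar{\bm v},\qquad \bar{\bm v}=\tfrac12(\bm v+\bm v').
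\label{eq:kin}
\end{equation}
To first order in $\bm\xi$, which is the standard dipole approximation, the amplitude is
\begin{equation}
\langle f|\,e^{i\bm q\cdot\bm\xi}\M(\bm q,\bar{\bm v})-\tfrac12\{e^{i\bm q\cdot\bm\xi},\bm K\cdot\dot{\bm\xi}\}\,|i\rangle=i\,\bm\xi_{fi}\cdot\bm{\mathcal F},\qquad
\bm{\mathcal F}=\bm q\,\M(\bm q,\bar{\bm v})-\omega\bm K .
\label{eq:F}
\end{equation}
Because $\omega=\bm q\cdot\bar{\bm v}$, the term $\omega\bm K$ is of the same order as $\bm q\,(\bm K\cdot\bar{\bm v})$.

The same vector appears in a crystal. Let $H_L=\sum\bm P^2/2m_T+U$ be the lattice Hamiltonian, with eigenstates $\lambda$. Let $H_e$ be the electronic matrix element of the electron--lattice coupling, which depends only on the nuclear positions. We expand the second-order amplitude, Eq.~(3.1) of~\cite{bees}, for lattice energies much smaller than $\omega$:
\begin{align}
&\sum_\lambda\left[\frac{\langle\lambda_f|H_e|\lambda\rangle\langle\lambda|H_\chi|\lambda_i\rangle}{\omega+E_{\lambda_f}-E_\lambda}-\frac{\langle\lambda_f|H_\chi|\lambda\rangle\langle\lambda|H_e|\lambda_i\rangle}{\omega+E_\lambda-E_{\lambda_i}}\right]\nonumber\\
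&\qquad=\langle\lambda_f|\,\frac{[H_e,H_\chi]}{\omega}+\frac{[H_\chi,[H_L,H_e]]}{\omega^2}+\dots|\lambda_i\rangle .
\label{eq:crystal}
\end{align}
At order $1/m_T$ the commutators are
\begin{equation}
[H_e,H_\chi]=-\frac{i\,e^{i\bm q\cdot\bm X}}{m_T}\,\bm K\cdot\nabla H_e,\qquad
[H_\chi,[H_L,H_e]]=\frac{i\,e^{i\bm q\cdot\bm X}}{m_T}\,\M\;\bm q\cdot\nabla H_e ,
\end{equation}
and the omitted terms are of order $1/m_T^2$. The effective Hamiltonian is therefore $i e^{i\bm q\cdot\bm X}\,\bm{\mathcal F}\cdot\nabla H_e/(m_T\omega^2)$. The single commutator vanishes for the SI interaction of~\cite{bees}. It does not vanish when $\bm K\neq0$, but it is absent from the effective Hamiltonian in Eq.~(3.1) of~\cite{bem}.

Equation~(\ref{eq:F}) can be checked in two ways. Elastic scattering does not fix the component of $\bm K$ along $\bm q$, and this component cancels in $\bm{\mathcal F}$ by Eq.~(\ref{eq:kin}). Moreover, Eq.~(\ref{eq:H}) has the form $\phi-\bm A\cdot\bm P/m_T$, and $\bm{\mathcal F}$ is, up to a phase, the electric force $-\nabla\phi-\partial_t\bm A$. For a transverse photon Eq.~(\ref{eq:F}) thus reproduces the familiar nuclear contribution $Ze\bm\xi$ to the atomic dipole operator, whereas a factorized amplitude gives zero. The role of $-\nabla\phi$ is known~\cite{bees,adiabatic}; the new piece is $-\partial_t\bm A$. Velocity-dependent operators similarly produce additional atomic responses in WIMP--electron scattering~\cite{catena}.

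We now introduce the transverse velocity of inelastic scattering~\cite{barello}, $\bm v_\perp=\bar{\bm v}-\omega\bm q/q^2$. It satisfies $v_\perp^2=v^2-v_{\min}^2$, with $v_{\min}=q/2\mu_T+\omega/q$. If $\bm K_\perp$ is the part of $\bm K$ orthogonal to $\bm q$, then
\begin{equation}
\bm{\mathcal F}=\bm q\,\M(\bm q,\bm v_\perp)-\omega\bm K_\perp ,
\end{equation}
and the two terms are orthogonal. After the spin average, rotational invariance about $\bm q$ gives $\overline{|\M|^2}=R_0(q)+R_1(q)v_\perp^2$, where $R_0=\overline{|\M_0|^2}$ and $R_1=\overline{|\bm K_\perp|^2}/2$. Hence
\begin{equation}
\overline{|\bm{\mathcal F}|^2}=q^2\left(R_0+R_1v_M^2\right),\qquad v_M^2\equiv v_\perp^2+\frac{2\omega^2}{q^2}.
\label{eq:vM}
\end{equation}
For an unpolarized atom, $\sum_f\xi^a_{fi}\xi^{b*}_{fi}\delta(\omega-\omega_{fi})=\delta^{ab}{\cal P}(\omega)/m_T^2$, where ${\cal P}q^2/m_T^2$ is the usual ionization probability per unit energy. The corresponding tensor is also isotropic in silicon and germanium, by cubic symmetry, once lattice states are summed in the incoherent approximation of~\cite{bees}. For $N_T$ nuclei, WIMP density $\rho$ and speed distribution $f(v)$, the golden rule gives
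\begin{equation}
\frac{dR}{d\omega}=\frac{\rho}{m_\chi}\sum_TN_T\,\frac{\mu_T^2\,{\cal P}(\omega)}{\pi m_T^2}\int dv\,f(v)\,v'\left\langle q^2\left(R_0+R_1v_M^2\right)\right\rangle_\Omega ,
\label{eq:rate}
\end{equation}
where $\langle\cdot\rangle_\Omega$ averages over the direction of $\bm v'$. The factorized rate is therefore corrected by the single replacement $v_\perp^2\to v_\perp^2+2\omega^2/q^2$.

To perform the angular averages, set $x=v^2-v'^2=2\omega/\mu_T$ and $y=v^2+v'^2$. In terms of the scattering angle, $q^2=\mu_T^2(y-2vv'\cos\theta)$ and $q^2v_\perp^2=\mu_T^2v^2v'^2\sin^2\theta$. Using $4v^2v'^2=y^2-x^2$ we find
\begin{align}
\langle q^2\rangle_\Omega&=\mu_T^2\,y, & \langle q^4\rangle_\Omega&=\tfrac13\mu_T^4(4y^2-x^2), & \langle q^6\rangle_\Omega&=\mu_T^6\,y(2y^2-x^2),\nonumber\\
\langle q^2v_\perp^2\rangle_\Omega&=\tfrac16\mu_T^2(y^2-x^2), & \langle q^2v_M^2\rangle_\Omega&=\tfrac16\mu_T^2(y^2+2x^2).
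\label{eq:angular}
\end{align}
For $R_0=0$ and constant $R_1$, the new term multiplies the integrand by $1+3x^2/[4v^2(v^2-x)]$. This factor is smallest at the maximal speed $v_{\max}$, so for any halo
\begin{equation}
\frac{dR/d\omega}{(dR/d\omega)_{\rm factorized}}\ \ge\ 1+\frac{3r^2}{4(1-r)},\qquad r=\frac{2\omega}{\mu_Tv_{\max}^2}.
\label{eq:enh}
\end{equation}
The new term thus dominates at the lowest masses accessible to a detector, where $r\to1$.

We next compare Eq.~(\ref{eq:rate}) with the SI spectrum at the same $m_\chi$ and $\omega$. The function ${\cal P}$ cancels in the ratio, leaving the averages
\begin{equation}
\langle O\rangle_\omega=\frac{\int dv\,f\,v'\langle q^2O\rangle_\Omega}{\int dv\,f\,v'\langle q^2\rangle_\Omega}.
\end{equation}
Define $f_0(v)=v(V^2-v^2)^{7/2}$ for $v<V$ and $f_0=0$ otherwise. Suppose that $f/f_0$ is non-decreasing on $(0,V)$; Section~\ref{sec:models} shows that the standard halo satisfies this with $V=780$ km/s. Then, for every kinematically allowed $\omega$,
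\begin{equation}
\langle q^2\rangle_\omega\ge\frac89\,\mu_T^2V^2,\qquad
\langle q^4\rangle_\omega\ge\mu_T^4V^4,\qquad
\langle v_M^2\rangle_\omega\ge\frac19\,V^2 .
\label{eq:main}
\end{equation}

To prove this, note from Eq.~(\ref{eq:angular}) that, up to powers of $\mu_T$, the three quantities are averages with weight $fv'y$ of
\begin{equation}
\frac{4y^2-x^2}{3y},\qquad 2y^2-x^2,\qquad \frac{y^2+2x^2}{6y}\ge\frac y6 .
\end{equation}
If $x\ge V^2$, Eq.~(\ref{eq:main}) follows at once from $y\ge x$. If $x<V^2$, let $h$ be the first function, the second, or $y/6$. Each increases with $v$ at fixed $x$, so the standard likelihood-ratio comparison applies. Let $h_0$ be the average of $h$ with $f_0$ in place of $f$, and let $v_*<V$ solve $h(v_*)=h_0$. With $\gamma=f(v_*)/f_0(v_*)$ one has $(f-\gamma f_0)(h-h_0)\ge0$ for all $v$. Integrating against $v'y$ shows that the true average is at least $h_0$.

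It remains to evaluate $h_0$. Put $\Delta=V^2-x$ and $v'^2=\Delta t$, so that $y=x+2\Delta t$. The measure $f_0v'dv$ is proportional to $t^{1/2}(1-t)^{7/2}dt$, whose first three moments are $1/4$, $5/56$ and $5/128$. The moments $Y_n$ of $y$ are then
\begin{equation}
Y_1=x+\frac\Delta2,\quad Y_2=x^2+x\Delta+\frac{5\Delta^2}{14},\quad Y_3=x^3+\frac{3x^2\Delta}{2}+\frac{15x\Delta^2}{14}+\frac{5\Delta^3}{16}.
\end{equation}
With $V^2=x+\Delta$ they satisfy
\begin{align}
\tfrac13(4Y_2-x^2)-\tfrac89V^2Y_1&=\tfrac19x^2+\tfrac2{63}\Delta^2,\nonumber\\
2Y_3-x^2Y_1-V^4Y_1&=\tfrac17x\Delta^2+\tfrac18\Delta^3,\\
Y_2-\tfrac23V^2Y_1&=\tfrac13x^2+\tfrac1{42}\Delta^2.\nonumber
\end{align}
The right-hand sides are non-negative, and dividing by $Y_1$ proves Eq.~(\ref{eq:main}).

At the endpoint of the spectrum $q=\mu_Tv_{\max}$. For $v_{\max}<800$ km/s, the first two constants in Eq.~(\ref{eq:main}) therefore cannot be raised by more than about 20\%, or 3\% in $\Lt$ at dimension 7. The third inequality depends on the new term, since $\langle v_\perp^2\rangle_\omega$ vanishes at the endpoint.

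\section{Relativistic effective models}
\label{sec:models}

We take $\chi$ to be a Dirac fermion and use the basis of~\cite{bishara,tks}. At dimension 5 it contains the dipoles
\begin{equation}
\Q^{(5)}_1=\frac{e}{8\pi^2}\,\bar\chi\sigma^{\mu\nu}\chi\,F_{\mu\nu},\qquad
\Q^{(5)}_2=\frac{e}{8\pi^2}\,\bar\chi\sigma^{\mu\nu}i\gamma_5\chi\,F_{\mu\nu}.
\end{equation}
The dimension-6 operators are
\begin{align}
\Q^{(6)}_1&=(\bar\chi\gamma_\mu\chi)(\bar q\gamma^\mu q), & \Q^{(6)}_2&=(\bar\chi\gamma_\mu\gamma_5\chi)(\bar q\gamma^\mu q),\nonumber\\
\Q^{(6)}_3&=(\bar\chi\gamma_\mu\chi)(\bar q\gamma^\mu\gamma_5q), & \Q^{(6)}_4&=(\bar\chi\gamma_\mu\gamma_5\chi)(\bar q\gamma^\mu\gamma_5q),
\end{align}
and those of dimension 7 are
\begin{align}
\Q^{(7)}_1&=\tfrac{\alpha_s}{12\pi}(\bar\chi\chi)\,G^{a\mu\nu}G^a_{\mu\nu}, & \Q^{(7)}_2&=\tfrac{\alpha_s}{12\pi}(\bar\chi i\gamma_5\chi)\,G^{a\mu\nu}G^a_{\mu\nu},\nonumber\\
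\Q^{(7)}_3&=\tfrac{\alpha_s}{8\pi}(\bar\chi\chi)\,G^{a\mu\nu}\widetilde G^a_{\mu\nu}, & \Q^{(7)}_4&=\tfrac{\alpha_s}{8\pi}(\bar\chi i\gamma_5\chi)\,G^{a\mu\nu}\widetilde G^a_{\mu\nu},\nonumber\\
\Q^{(7)}_5&=m_q(\bar\chi\chi)(\bar qq), & \Q^{(7)}_6&=m_q(\bar\chi i\gamma_5\chi)(\bar qq),\\
\Q^{(7)}_7&=m_q(\bar\chi\chi)(\bar qi\gamma_5q), & \Q^{(7)}_8&=m_q(\bar\chi i\gamma_5\chi)(\bar qi\gamma_5q),\nonumber\\
\Q^{(7)}_9&=m_q(\bar\chi\sigma^{\mu\nu}\chi)(\bar q\sigma_{\mu\nu}q), & \Q^{(7)}_{10}&=m_q(\bar\chi i\sigma^{\mu\nu}\gamma_5\chi)(\bar q\sigma_{\mu\nu}q).\nonumber
\end{align}
We switch on one operator at a time. The dipole and tensor operators also scatter on electrons~\cite{liang}, and we return to them in Section~\ref{sec:analysis}. For the other twelve we specify the coefficient at 2 GeV and take it equal for $q=u,d,s$. Fixing it at $m_Z$, as in~\cite{tks}, or adding heavy flavours would change the nucleon couplings but not the method.

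The momentum transfer is far below 1 MeV at the masses of interest, so all form factors can be evaluated at $q=0$. Given proton and neutron constants $F^{p,n}$, the coherent and spin couplings of a nucleus of spin $J$ are
\begin{equation}
F_T=ZF^p+(A-Z)F^n,\qquad G_T^2=\frac{4(J+1)}{3J}\left(F^p\langle S_p\rangle+F^n\langle S_n\rangle\right)^2 .
\end{equation}
Table~\ref{tab:amp} lists the non-relativistic amplitudes of~\cite{bishara} and their spin-averaged squares. For $\Q^{(6)}_2$ we omit a small magnetic contribution to $R_0$, which can only increase the rate. The new term of Eq.~(\ref{eq:vM}) enters $\Q^{(6)}_2$ and $\Q^{(6)}_3$. It also enters the Migdal rates of $\Q^{(5)}_1$ and $\Q^{(7)}_{10}$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Operator & Nucleon amplitude$/(\C F^N)$ & $(R_0+R_1v_M^2)/\C^2$\\
\hline
$\Q^{(6)}_1,\ \Q^{(7)}_1,\ \Q^{(7)}_5$ & $1$ & $F_T^2$\\
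$\Q^{(6)}_2$ & $\bm\sigma_\chi\cdot\bm w$ & $F_T^2\,v_M^2$\\
$\Q^{(7)}_2,\ \Q^{(7)}_6$ & $\bm\sigma_\chi\cdot\bm q/2m_\chi$ & $F_T^2\,q^2/4m_\chi^2$\\
$\Q^{(6)}_3$ & $\bm\sigma_N\cdot\bm w\pm i\bm\sigma_\chi\cdot(\bm\sigma_N\times\bm q)/2m_\chi$ & $G_T^2\,(v_M^2+q^2/2m_\chi^2)$\\
$\Q^{(6)}_4$ & $\bm\sigma_\chi\cdot\bm\sigma_N$ & $3G_T^2$\\
$\Q^{(7)}_3,\ \Q^{(7)}_7$ & $\bm\sigma_N\cdot\bm q/2$ & $G_T^2\,q^2/4$\\
$\Q^{(7)}_4,\ \Q^{(7)}_8$ & $(\bm\sigma_\chi\cdot\bm q)(\bm\sigma_N\cdot\bm q)/4m_\chi$ & $G_T^2\,q^4/16m_\chi^2$\\
\hline
\end{tabular}
\caption{Leading amplitudes, up to phases and a sign that do not affect the rate, and the combinations entering Eq.~(\ref{eq:rate}).\label{tab:amp}}
\end{table}

We use the central hadronic inputs of~\cite{bishara}. The constants are $F^N=3$ for $\Q^{(6)}_{1,2}$, $|F^N|=50$ MeV for $\Q^{(7)}_{1,2}$, and $F^N=91$ MeV (isospin averaged) for $\Q^{(7)}_{5,6}$. The proton axial charges are $(\Delta u,\Delta d,\Delta s)=(0.897,-0.376,-0.031)$, so $F^N=0.49$ for $\Q^{(6)}_{3,4}$. For $\Q^{(7)}_{3,4}$ the constant is
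\begin{equation}
a^N=\frac{\sum_q\Delta q^N/m_q}{\sum_q1/m_q},\qquad (a^p,a^n)=(0.482,\,0.030),
\end{equation}
with $m_u/m_d=0.47$ and $m_s/m_d=20$. For $\Q^{(7)}_{7,8}$ the anomalous Ward identity gives $F^N=0.49-3a^N=(-0.955,\,0.400)$.

The only stable silicon isotope with spin is $^{29}$Si. It has abundance 4.68\%, $J=1/2$, $\langle S_p\rangle=0.016$ and $\langle S_n\rangle=0.156$~\cite{klos}. Thus $G_T=0.169$, $0.025$ and $0.094$ for $\Q^{(6)}_{3,4}$, $\Q^{(7)}_{3,4}$ and $\Q^{(7)}_{7,8}$ respectively. The second value involves cancellations and is reliable only in order of magnitude.

For the halo we take the truncated Maxwellian of~\cite{baxter}, adopted by DAMIC-M,
\begin{equation}
\frac{f(v)}{v}\propto e^{-(v-v_E)^2/v_0^2}-e^{-\min(v+v_E,\,v_{\rm esc})^2/v_0^2}.
\end{equation}
In units of 100 km/s, $v_0=2.38$, $v_{\rm esc}=5.44$ and $v_E\simeq2.5$. We must verify that $f/f_0$ is non-decreasing for $V=7.8$. This is clear for $v\le v_E$, where $f/v$ increases. For $u=v-v_E>0$,
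\begin{equation}
-\frac{d\ln(f/v)}{dv}\le\frac{2u}{v_0^2\,D(u)},\qquad D(u)=1-e^{-(v_{\rm esc}^2-u^2)/v_0^2}.
\end{equation}
Since $-d\ln(f_0/v)/dv=7v/(V^2-v^2)$, it suffices that
\begin{equation}
\Phi(u)\equiv(v_E+u)^2+\tfrac72v_0^2\left(1+\frac{v_E}{u}\right)D(u)\ \ge\ V^2=60.84\qquad\text{for }0<u<5.3 .
\end{equation}
For $u\le3$ we have $D\ge0.973$ and $(2.5+u)^2\ge1.18+9.5u$, so that $\Phi\ge20.4+9.5u+48.2/u>63$. On the four intervals with endpoints $3,\ 3.5,\ 4.2,\ 4.9,\ 5.3$, we evaluate the increasing first term at the left end and the decreasing second term at the right end. This gives $\Phi>62.6,\ 63.7,\ 63.6$ and $61.5$, as required. A larger $v_E$ only increases $\Phi$. In natural units $V=2.60\times10^{-3}$.

\section{Analysis}
\label{sec:analysis}

Equation~(\ref{eq:enh}) already strengthens the bound of~\cite{tks} on $\Q^{(6)}_2$ without new data. At $m_\chi=25$ MeV, for example, $r>0.78$ for all $\omega\ge70$ eV. The signal above the SuperCDMS threshold is then more than three times the factorized one.

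To reach lower masses we use Eq.~(\ref{eq:main}). Ref.~\cite{tks} rescaled the DarkSide-50 SI limit by assuming a spectral shape common to all operators; the inequalities make that assumption unnecessary. An SI interaction has $R_0=A^2c^2$ and nucleon cross section $\sigma=\mu_n^2c^2/\pi$. For each operator define
\begin{equation}
\kappa^2=\sum_T\frac{\eta_T}{A_T^2}\,\frac{R_0+R_1v_M^2}{\C^2}\quad\text{with}\quad q^2\to\tfrac89m_\chi^2V^2,\ \ q^4\to m_\chi^4V^4,\ \ v_M^2\to\tfrac19V^2,
\label{eq:kappa}
\end{equation}
where $\eta_T$ are the isotopic abundances. We have used $\mu_T\simeq m_\chi$ and $m_T\propto A_T$, and the fact that ${\cal P}$ is common to all isotopes. By Eqs.~(\ref{eq:rate}) and (\ref{eq:main}), the spectrum of the operator is at least the SI spectrum with $c=\kappa\,\C$, at every $\omega$. When the nuclear recoil is invisible, the detector response is a non-negative function of $\omega$ alone. The ordering then holds in every analysis bin.

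This ordering preserves the confidence level. Let $\sigma_{\rm SI}$ be a 90\% C.L. likelihood-ratio limit from Poisson counts $n_i$ with means $b_i+\sigma s_i$. For $\sigma\le\sigma_{\rm SI}$, the ratio $L(\sigma)/L(\sigma_{\rm SI})$ does not increase with any $n_i$, and neither does its maximum over $\sigma$. The set of outcomes for which this maximum is at least the observed one is therefore closed under lowering counts. Its probability is at most 10\% at $\sigma_{\rm SI}$, and it can only decrease when any mean is raised.\footnote{This set is contained in the one defined by the two-sided statistic of~\cite{damic}. We treat the backgrounds as known, since the nuisance parameter of that analysis rescales a component of only 0.2 events.} At 90\% C.L. or better, we conclude that
\begin{equation}
\Lt>\left[\frac{\kappa\,\mu_n}{\sqrt{\pi\,\sigma_{\rm SI}(m_\chi)}}\right]^{1/(d-4)} .
\label{eq:bound}
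\end{equation}

DAMIC-M searched for deposits of a few electrons in 1.257 kg-day of silicon~\cite{damic}. It found 144 two-electron candidates, against 141.4 expected, and one candidate of higher charge. Equation~(\ref{eq:bound}) applies along its whole heavy-mediator Migdal limit, down to about 1 MeV, within the approximations of that limit. For numerical results we use only the value quoted in the review~\cite{review},
\begin{equation}
\sigma_{\rm SI}(10\ {\rm MeV})\simeq8\times10^{-35}\ {\rm cm}^2,\qquad\text{that is}\qquad c<0.081\ {\rm GeV}^{-2}.
\label{eq:anchor}
\end{equation}
A 30\% error in this cross section would move $\Lt$ by less than 10\%.

This one value also gives bounds at larger masses. By Eq.~(\ref{eq:rate}), the SI spectrum is proportional to $c^2m_\chi^3\int dv\,fv'y$. At fixed $\omega$ the integral grows with $m_\chi$. Hence
\begin{equation}
c<0.081\ {\rm GeV}^{-2}\,(10\ {\rm MeV}/m_\chi)^{3/2}\qquad\text{for }m_\chi\ge10\ {\rm MeV},
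\label{eq:scaling}
\end{equation}
as long as the recoil energy stays well below $\omega$. Table~\ref{tab:bounds} collects the results. The entries for $\Q^{(6)}_1$, $\Q^{(7)}_1$ and $\Q^{(7)}_5$ merely restate the DAMIC-M limit. The other nine concern interactions that the collaboration did not analyse.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline
 & \multicolumn{2}{c}{$\kappa$ for silicon} & \multicolumn{2}{c}{Lower bound on $\Lt$ [GeV]}\\
Operator & Expression & Value & 10 MeV & 30 MeV\\
\hline
$\Q^{(6)}_1$ & $F^N$ & $3$ & $6.1$ & $14$\\
$\Q^{(6)}_2$ & $F^NV/3$ & $2.6\times10^{-3}$ & $0.18$ & $0.41$\\
$\Q^{(6)}_3$ & $\sqrt5\,gV/3$ & $2.4\times10^{-6}$ & $5.5\times10^{-3}$ & $1.2\times10^{-2}$\\
$\Q^{(6)}_4$ & $\sqrt3\,g$ & $2.2\times10^{-3}$ & $0.16$ & $0.37$\\
$\Q^{(7)}_1$ & $|F^N|$ & $0.050$ GeV & $0.85$ & $1.5$\\
$\Q^{(7)}_2$ & $\sqrt2\,|F^N|V/3$ & $6.1\times10^{-5}$ GeV & $0.091$ & $0.16$\\
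$\Q^{(7)}_3$ & $\sqrt2\,gVm_\chi/3$ & $2.3\times10^{-7}\,m_\chi$ & $(3\times10^{-3})$ & $(8\times10^{-3})$\\
$\Q^{(7)}_4$ & $gV^2m_\chi/4$ & $3.1\times10^{-10}\,m_\chi$ & $(3\times10^{-4})$ & $(8\times10^{-4})$\\
$\Q^{(7)}_5$ & $F^N$ & $0.091$ GeV & $1.0$ & $1.8$\\
$\Q^{(7)}_6$ & $\sqrt2\,F^NV/3$ & $1.1\times10^{-4}$ GeV & $0.11$ & $0.19$\\
$\Q^{(7)}_7$ & $\sqrt2\,gVm_\chi/3$ & $8.6\times10^{-7}\,m_\chi$ & $(4.7\times10^{-3})$ & $(1.2\times10^{-2})$\\
$\Q^{(7)}_8$ & $gV^2m_\chi/4$ & $1.2\times10^{-9}\,m_\chi$ & $(5.3\times10^{-4})$ & $(1.3\times10^{-3})$\\
\hline
\end{tabular}
\caption{90\% C.L. bounds from Eqs.~(\ref{eq:bound})--(\ref{eq:scaling}), with $g=\sqrt{0.0468}\,G_T/29$. Entries in parentheses may be affected by scattering in the overburden.\label{tab:bounds}}
\end{table}

A 10 MeV halo WIMP carries at most 36 eV, about half the lowest threshold used in~\cite{tks}. That analysis therefore gives no bound at this mass. The closest competitor is the recast of~\cite{bem}, which uses a background-dominated germanium exposure of about 0.08 kg-day~\cite{edelweiss}, fifteen times smaller than that of DAMIC-M. The choice of target gives it no advantage for spin couplings. For a unit neutron coupling, $\sum_T\eta_TG_T^2/A_T^2$ is $5.4\times10^{-6}$ in silicon and $4.6\times10^{-6}$ in germanium, with the spins of~\cite{klos}. On these grounds the 10 MeV entries are, to our knowledge, the strongest bounds from the scattering of halo WIMPs, although we have not made a point-by-point comparison with the curves of~\cite{bem}. Above 15 MeV, Ref.~\cite{cosine} may be more sensitive to the operators that couple mainly to the proton spin. Above about 35 MeV, Eq.~(\ref{eq:bound}) is best applied to the xenon and argon limits.

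As in~\cite{tks}, the bounds assume an unattenuated flux, so they do not exclude arbitrarily small $\Lt$. We estimate the vertical optical depth $\tau$ at the 10 MeV bounds for an overburden of $4.8\times10^5$ g/cm$^2$ with 1\% hydrogen. For coherent operators $\tau\sim10^{-3}$. For the others hydrogen dominates, and $\tau\sim(3\times10^{27}\,{\rm cm}^{-2})\,\sigma_{\rm SI}\,(F^p/g)^2$. This is about 0.04 for $\Q^{(6)}_{3,4}$, 0.4 for $\Q^{(7)}_{7,8}$ and 2 for $\Q^{(7)}_{3,4}$. The last four operators thus need a transport calculation, although even a tenfold loss of flux would lower their $\Lt$ by only 32\%. Since $\tau\propto\sigma_{\rm SI}$, the same check is needed when Eq.~(\ref{eq:bound}) is used below 10 MeV.

We now turn to $\Q^{(5)}_2$ and $\Q^{(7)}_{10}$, for which a similar ordering applies to electron scattering. The operator $\Q^{(5)}_2$ is an electric dipole moment $d_\chi=e\,\C^{(5)}_2/4\pi^2$, with $\overline{|\M|^2}=e^2d_\chi^2/q^2$. A WIMP with an ultralight mediator and effective charge $\epsilon e$ has $\overline{|\M|^2}=\epsilon^2e^4/q^4$. Both couple to the charge density, so they probe the same crystal response. At each $q$ and $\omega$ their rates are in the ratio $(d_\chi q/\epsilon e)^2$.

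Producing two electron--hole pairs costs at least twice the band gap, so $\omega\ge2.2$ eV and $q\ge\omega/v_{\max}>0.82$ keV. DAMIC-M excludes the freeze-in value of $\epsilon$ for $m_\chi$ between 3.5 and 490 MeV~\cite{damic}. Up to 20 MeV this value is $\epsilon\simeq2\times10^{-11}$~\cite{freezein}.\footnote{Freeze-in serves only to locate the experimental limit and is not assumed for our WIMP. As a check, $e^+e^-\to\chi\bar\chi$ gives $m_\chi Y_\chi=\frac{9\alpha^2\epsilon^2}{128\pi}\frac{45}{2\pi^2g_*}\sqrt{\frac{90}{\pi^2g_*}}\,M_P$, with $M_P$ the reduced Planck mass. For $g_*=10.75$ and $2m_\chi Y_\chi=0.44$ eV this yields $\epsilon=2.0\times10^{-11}$.} Any dipole with $d_\chi\times0.82\ {\rm keV}\ge\epsilon e$ gives at least as large a signal in every bin and is excluded too. Therefore
\begin{equation}
\Lt\big(\Q^{(5)}_2\big)>\frac{0.82\ {\rm keV}}{4\pi^2\epsilon}\simeq1.0\ {\rm TeV},\qquad 3.5\ {\rm MeV}\le m_\chi\le20\ {\rm MeV}.
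\label{eq:edm}
\end{equation}
This conservative bound is only an intermediate step.

Haisch and Kahlhoefer~\cite{haisch} pointed out, for heavy WIMPs, that quark loops turn tensor operators into dipoles. To first order in an external electromagnetic field, and up to a sign common to all flavours,
\begin{equation}
\langle\bar q\sigma_{\mu\nu}q\rangle=12\,eQ_qm_qF_{\mu\nu}\int\frac{d^4k_E}{(2\pi)^4}\frac{1}{(k_E^2+m_q^2)^2}\simeq\frac{3eQ_qm_q}{4\pi^2}\,F_{\mu\nu}\ln\frac{m_Z^2}{m_q^2}.
\end{equation}
Each flavour thus contributes $6Q_qm_q^2\,\C^{(7)}_{10}$ to $\C^{(5)}_2$ per unit of $\ln\mu^2$. In five-flavour QCD, $m_q\propto\alpha_s^{12/23}$ and $m_q\C^{(7)}_{10}\propto\alpha_s^{-4/23}$. For a coefficient common to all five flavours at $m_Z$, the leading logarithms give
\begin{equation}
\left|\frac{\C^{(5)}_2}{\C^{(7)}_{10}}\right|=6\,\Bigg|\sum_{q=c,b}Q_q\,m_q^2(m_Z)\int_{m_q^2}^{m_Z^2}\frac{d\mu^2}{\mu^2}\left[\frac{\alpha_s(\mu)}{\alpha_s(m_Z)}\right]^{8/23}\Bigg|\simeq(111-16)\ {\rm GeV}^2 .
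\label{eq:mix}
\end{equation}
We have used $m_b(m_Z)=2.86$ GeV, $m_c(m_Z)=0.63$ GeV and one-loop five-flavour running from $\alpha_s(m_Z)=0.118$. With thresholds at 4.18 and 1.27 GeV, the two integrals are 6.8 and 9.9. The non-perturbative light-quark contribution~\cite{liang} is only of order 0.1 GeV$^2$. Combining Eqs.~(\ref{eq:edm}) and (\ref{eq:mix}),
\begin{equation}
\Lt\big(\Q^{(7)}_{10}\big)\gtrsim46\ {\rm GeV},\qquad 3.5\ {\rm MeV}\le m_\chi\le20\ {\rm MeV}.
\label{eq:tensor}
\end{equation}
If only $u,d,s$ couple, as in~\cite{liang}, the bound is 3.5--5 GeV, depending on the low-energy constant used there. In both cases it extends below the 5 MeV reach of that work.

Finally, Ref.~\cite{tks} regards a bound as consistent with the EFT if $\Lt>m_Z/(4\pi)^{1/(d-4)}$. This is 26 GeV at dimension 6 and 39 GeV at dimension 7. Equation~(\ref{eq:tensor}) passes the test, and would still do so if Eq.~(\ref{eq:mix}) were reduced by 35\%. The entries of Table~\ref{tab:bounds} do not pass it. They constrain contact interactions whose mediator is heavy compared with the momentum transfer but lighter than the weak scale. In such models meson decays, cosmology or cosmic-ray upscattering can give stronger limits~\cite{kozar,bringmann}. Like all Migdal bounds, they also rely on ionization probabilities that have not been confirmed experimentally in this regime~\cite{esposito}.

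\section{Conclusion}
\label{sec:conclusion}

For velocity-dependent interactions the Migdal rate does not factorize. In atoms and in crystals, the correct rate follows from the replacement $v_\perp^2\to v_\perp^2+2\omega^2/q^2$, and the added term dominates near the kinematic limit. With it, the spectra of twelve WIMP--quark and WIMP--gluon operators are bounded from below by explicit multiples of the SI spectrum. The DAMIC-M limit therefore constrains all twelve below the 20 MeV reach of~\cite{tks}. We have given numerical bounds from 10 MeV upward, and a closed formula that applies down to about 1 MeV for an unattenuated flux. These bounds remain below the EFT validity scale, and we give no new limit on $\Q^{(5)}_1$ or $\Q^{(7)}_9$. For $\Q^{(7)}_{10}$ with a five-flavour coupling, electron scattering gives $\Lt\gtrsim46$ GeV down to 3.5 MeV, above that scale.

\end{document}
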